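# Certifiability and Euclidean Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subspace of $\mathbb R^n$ is a Euclidean section if $\|x\|_1$ is comparable to $\sqrt n\,\|x\|_2$ on it. Random subspaces of dimension $\Omega(n)$ have this property, and constructing one explicitly is a long-standing problem. Guruswami, Manohar and Mosheiff closed one route by showing that sparse matrices cannot be restricted isometries in this regime.

We prove an obstruction that applies to every subspace. No subspace of dimension $\Omega(n)$ has a bounded-degree sum-of-squares proof that it is a Euclidean section. For the equivalent spread property, this remains true when the proof may assume any number of true low-degree inequalities that involve only bounded cancellation. These include bounds on edge counts and on sparse eigenvalues of nonnegative matrices, however they were proved.

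**Keywords:** Euclidean Sections, Spread Subspaces, Restricted Isometry Property, Sum of Squares, Explicit Constructions

## 1 Introduction

In a random subspace of $\mathbb R^n$ of dimension $0.99n$, every vector has its mass spread over a constant fraction of the coordinates [FLM77, Kas77]. There are two standard ways to measure this.

**Definition 1.1.** The *distortion* of a subspace $X\subseteq\mathbb R^n$ is $\Delta(X)=\max_{0\ne x\in X}\sqrt n\,\|x\|_2/\|x\|_1$. The subspace is *$(k,\varepsilon)$-spread* if $\operatorname{dist}(x,X)\ge\varepsilon\|x\|_2$ for every $k$-sparse $x$.

We have $\Delta(X)=O(1)$ exactly when $X$ is $(\Omega(n),\Omega(1))$-spread [GLR10]. Such subspaces serve as error-correcting codes over the reals and as kernels of compressed sensing matrices.

No explicit example of dimension $\Omega(n)$ is known. Guruswami, Lee and Razborov [GLR10] reach this dimension with distortion $(\log n)^{O(\log\log\log n)}$. Indyk [Ind07] reaches distortion $1+o(1)$ with dimension $n/\exp(O((\log\log n)^2))$. Both goals can be met at once with $n^\gamma$ random bits, for any fixed $\gamma>0$ [GLW08, IS10].

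One natural plan is to take the kernel of a sparse matrix with the $\ell_2$-restricted isometry property (RIP). Guruswami, Manohar and Mosheiff [GMM22] proved that in this regime such a matrix must have rows of weight $\Omega(\log n)$. Their theorem leaves dense matrices untouched, and good dense matrices exist. The difficulty lies in proving that a particular one is good.

We therefore ask what such a proof can look like. Describe a sparse vector by a pair $(x,s)$, where $s\in\{0,1\}^n$ and $\operatorname{supp}x\subseteq\operatorname{supp}s$. Let $\mathcal V$ be the set of these pairs. Let $\mathcal V_k$ consist of those with $\|x\|_2=1$ and Hamming weight $\operatorname{wt}(s)\le k$. For a polynomial $q$, let $q^\sharp$ be the polynomial whose coefficients are the absolute values of those of $q$.

**Definition 1.2.** A *$(d,\beta)$-axiom* is a polynomial $q(x,s)$ of degree at most $d$, even in $x$, such that $q(x,s)\ge1$ and $q^\sharp(|x|,s)\le\beta$ on $\mathcal V_k$. A *$(d,\beta)$-certificate* for a quadratic form $f$ is an identity
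$$f(x)=\sum_j q_j(x,s)\,h_j(x,s)^2\qquad\text{on }\mathcal V_k,$$
where the $q_j$ are $(d,\beta)$-axioms and the $h_j$ have degree at most $d$. A subspace $X$ is *$(d,\beta)$-certifiably $(k,\varepsilon)$-spread* if $\operatorname{dist}(x,X)^2-\varepsilon^2\|x\|_2^2$ has such a certificate.

The number of terms and the coefficients of the $h_j$ are unrestricted. The axioms only have to be true, and $\beta$ limits how much cancellation their truth involves. Already $\beta=3$ allows the following.

- The axioms $1$ and $2-\operatorname{wt}(s)/k$. With these we obtain every ordinary sum-of-squares (SoS) proof of degree $2d$ for sparsity $2k$.
- The axiom $2-\frac1e\sum_{ab\in E}s_as_b$, for any graph in which every $k$ vertices span at most $e$ edges.
- The axiom $2-x^\top Hx/\lambda$, whenever all $k\times k$ principal submatrices of $(|H_{ab}|)$ have norm at most $\lambda$.

Axioms of the last two kinds may rest on expansion, on sum-product estimates or on incidence theorems. Is there any subspace, explicit or not, whose spread follows from them by reasoning of bounded degree?

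### 1.1 Our results

We show that there is none.

**Theorem 1** (Simplified Theorem 3). *Fix $\rho,\kappa,\varepsilon>0$ and $d,\beta\ge1$. For all large $n$, no subspace of $\mathbb R^n$ of dimension at least $\rho n$ is $(d,\beta)$-certifiably $(\kappa n,\varepsilon)$-spread.*

To compare this with [GMM22], let $A$ have rank at most $(1-\rho)n$ and satisfy $\|x\|_2\le\|Ax\|_2\le D\|x\|_2$ for $k$-sparse $x$. Then $\|A\|^2\le D^2\lceil n/k\rceil$. Put $q=2\|Ax\|_2^2-\|x\|_2^2$ and $\varepsilon^2=1/(2\|A\|^2)$. We have
$$\operatorname{dist}(x,\ker A)^2-\varepsilon^2\|x\|_2^2=\Big(\operatorname{dist}(x,\ker A)^2-\frac{\|Ax\|_2^2}{\|A\|^2}\Big)+\varepsilon^2q,$$
and the bracket is a sum of squares of linear forms. So for $k=\Omega(n)$ and $D=O(1)$, Theorem 1 says that $q$ has no certificate with bounded $d$ and $\beta$.

If the rows of $A$ have weight at most $r$, then $q$ is itself a $(2,2rD^2+1)$-axiom. A sparse RIP matrix would thus be its own certificate. In this sense the qualitative part of the theorem of [GMM22] is a special case of ours, although their bound on $r$ is much stronger.

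Our second theorem concerns distortion directly, and lets the proof use membership in $X$ as an exact constraint. The vectors with $\|x\|_1\le1$ are precisely the entrywise products $z\circ z'$ with $\|z\|_2^2+\|z'\|_2^2=2$.

**Theorem 2** (Simplified Theorem 4). *Fix $\rho>0$ and $\Delta,d\ge1$. For all large $n$, no subspace $X\subseteq\mathbb R^n$ of dimension at least $\rho n$ has a degree-$d$ SoS proof that $\|z\circ z'\|_2^2\le\Delta^2/n$ whenever $z\circ z'\in X$ and $\|z\|_2^2+\|z'\|_2^2=2$.*

Earlier lower bounds for these problems concern particular inputs. For random inputs there are SoS lower bounds for sparse PCA [MW15, PR20], and low-degree lower bounds for RIP and for spread [DKWB21, CdO22]. Random subspaces can be certified in much smaller dimension [GHR24]. Distortion is also hard to approximate in the worst case [Bha26]. None of this excludes a specially designed subspace with a short proof, which is all that an explicit construction needs.

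Two lines of work are closer to ours. Mohanty, Raghavendra and Xu [MRX20] and Kunisky [Kun20] extend deterministic degree-2 pseudomoments on the hypercube to higher degree, under incoherence hypotheses. We make no hypothesis on $X$. Kümmerle and Mixon [KM26] show that bounding the Gram matrix by its absolute values cannot give vanishing RIP constants beyond sparsity $m^{2/3}$, for matrices with $m=o(n)$ rows. Our certificates may combine many bounds of that kind with arguments that do use signs.

We do not construct an explicit Euclidean section. Our results show that a construction must be analyzed with unbounded degree or with an input that involves unbounded cancellation. The bounds are also quantitatively weak: they force $d\beta n/k$ to exceed only an iterated logarithm of $n$.

### 1.2 Proof overview

We build a linear functional that is negative on the form to be certified and almost nonnegative on the right side of any certificate.

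Suppose first that a Gaussian vector lying close to $X$ has small correlations between distinct coordinates. This vector is dense. We nevertheless declare each event "$s_a=0$" to have probability one, and we let multiplication by its indicator mean *conditioning the Gaussian on $x_a=0$*. The resulting functional respects all the equations defining $\mathcal V$, but it is not positive. Our key lemma (Lemma 3.3) shows that it is almost positive on squares of *pointwise bounded* polynomials. This is enough, because the squares in a certificate are bounded by the form they add up to.

A general subspace has large correlations too. A regularity argument (Lemma 3.2) writes an approximation to its Gaussian as a sparse matrix applied to a weakly correlated Gaussian. Finally, an axiom with bounded cancellation cannot detect weak correlations. The functional therefore treats it as a true distribution on sparse vectors would (Section 3.3).

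Several ingredients have precedents. Gaussian conditioning is used to design pseudomoments in [Kun20], where the conditioned object is a random tensor. Bounding a certificate by evaluating it at true solutions appears in [RW17]. The two nested pigeonhole arguments follow the strong regularity lemma [AFKS00].

## 2 Preliminaries

### 2.1 Notation and conventions

Unmarked norms are Euclidean or operator norms, unless another normed space is specified. We write $\|Y\|_{1\to1}$ for the largest absolute column sum of $Y$. For a set $S$, $1_S$ is its indicator vector, $P_S$ is the coordinate projection, and $t_S=\prod_{a\in S}t_a$. Polynomials are multilinear in Boolean variables.

The symbol $O_R(1)$ denotes a quantity bounded in absolute value by a tower of exponentials of absolute constant height with $R$ on top. We put $O_R(a)=a\cdot O_R(1)$. A bounded number of compositions of such bounds is again $O_R(1)$. As usual, $\log^*n$ is the number of logarithms needed to bring $n$ down to at most $1$.

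### 2.2 Bounded polynomials

We use Markov's inequality: a polynomial of degree at most $R$ that is bounded by $1$ on $[0,1]$ has derivative at most $2R^2$ there. By duality, this holds for values in any normed space.

Markov's inequality and polarization have the following standard consequence. If a polynomial map of degree at most $R$ is bounded by $1$ on the Euclidean unit ball, then its homogeneous parts come from symmetric multilinear forms of norm $O_R(1)$. In particular, the map is $O_R(1)$ on the ball of radius $R$.

**Lemma 2.1** (Extrapolation). *Let $F$ be a polynomial map of degree $D\le k$ from $\{0,1\}^n$ to a normed space. If $\|F(s)\|\le b$ whenever $\operatorname{wt}(s)\le k$, then $\|F(s)\|\le b(D+1)(2Dn/k)^D$ for all $s$.*

*Proof.* We may assume $D\geq 1$ and $\operatorname{wt}(s)>k$. The average of $F$ over the vectors $s'\le s$ of weight $i$ is a polynomial in $i$ of degree at most $D$. Its norm is at most $b$ at $0,\tau,\dots,D\tau$, where $\tau=\lfloor k/D\rfloor\ge k/2D$. Apply Lagrange interpolation at $i=\operatorname{wt}(s)$. ∎

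**Lemma 2.2** (Homogenization). *Let $d$ be even and let $h$ have degree at most $d$ in $x$. There are polynomials $h_i'$, homogeneous of degree $d$ in $x$ and of no larger degree in any other variables, such that $\sum_ih_i'(x)^2=\frac12(h(x)^2+h(-x)^2)$ when $\|x\|=1$.*

*Proof.* Take the even part of $h$ and the products of its odd part with each $x_i$. Pad every monomial with a power of $\|x\|^2$. ∎

## 3 Spread Subspaces Cannot Be Certified

This section proves the formal version of Theorem 1.

**Theorem 3.** *Let $X\subseteq\mathbb R^n$ have dimension at least $\rho n$, let $1\le k\le n$ and let $0<\varepsilon\le1$. If $X$ is $(d,\beta)$-certifiably $(k,\varepsilon)$-spread, then*
$$\log^*n\le\log^*(d\beta n/k)+O(\rho^{-3}\varepsilon^{-6}).$$

Throughout, $\Pi$ is the orthogonal projection onto $X$.

### 3.1 Every subspace has a weakly correlated model

**Definition 3.1.** An *$(R,\mu)$-model* is a pair $L\in\mathbb R^{n\times N}$, $\Sigma\in\mathbb R^{N\times N}$, with $\mu^{-2}\le N\le n$, such that:

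1. $\Sigma$ is positive semidefinite, $\|\Sigma\|\le R$, and all entries of $M=\Sigma-I$ have absolute value at most $\mu$.
2. $\|L\|\le R$, and each row and column of $L$ has at most $R$ nonzero entries.
3. $\Gamma=L\Sigma L^\top/N$ has trace $1$.

**Lemma 3.2.** *Fix a function $\mu(R)$ with $1\le1/\mu(R)=O_R(1)$. There is a constant $c_0$ such that the following holds. Let $\dim X\ge\rho n$, let $0<\alpha\le\rho/144$, and let $r_0\ge1/\alpha$ be an integer. If $\log^*n\ge\log^*r_0+c_0\alpha^{-3}$, then for some $R\ge r_0$ there is an $(R,\mu(R))$-model with*
$$\operatorname{tr}((I-\Pi)\Gamma)\le196\alpha/\rho.$$

*Proof.* Write $|Y|=\|Y\|_F/\sqrt n$, and let $\langle\cdot,\cdot\rangle$ be the corresponding inner product. Let $\mathcal Y_r$ be the compact convex set of symmetric $Y$ with $0\preceq Y\preceq I$ and $\|Y\|_{1\to1}\le r$. Let $Y_r$ be its nearest point to $\Pi$, and put $v(r)=|\Pi-Y_r|^2\le1$. By convexity,
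$$|Y_r-Y_{r'}|^2\le v(r)-v(r')\qquad(r\le r').\tag{1}$$

We will use the following approximation.

$(*)$ Let $Y$ be symmetric with $\|Y\|\le2$ and $\|Y\|_{1\to1}\le r$, where $r\ge2$. If $f:[-2,2]\to[0,1]$ is $\lambda$-Lipschitz, then $f(Y)$ is within $2\lambda/\sqrt\ell$ of $\mathcal Y_{r^\ell}$ in operator norm.

Indeed, the Bernstein polynomial of $f$ of degree $\ell$ has this error and takes values in $[0,1]$. Its value at $Y$ has $1\to1$ norm at most $(1+r/2)^\ell$.

*Choice of scale.* Put $\ell_*=\lceil8\alpha^{-3}\rceil$. Given $r_j$, define
$$R_j=r_j^{2\ell_*+3},\qquad \ell_j=\Big\lceil\Big(\frac6{\alpha^3\mu(R_j)}\Big)^4\Big\rceil,\qquad r_{j+1}=r_j^{(3\ell_j^2)^{\ell_j}}.$$
Some $j<\lceil\alpha^{-3}\rceil$ has $v(r_j)-v(r_{j+1})\le\alpha^3$. Fix it, and write $R,\mu,\ell$ for $R_j,\mu(R_j),\ell_j$. Each step raises $\log^*r_j$ by $O(1)$, so a large $c_0$ ensures $n\ge r_{j+1}\ge2\mu^{-2}$.

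By the pigeonhole principle again, some $r=r_j^{(3\ell^2)^i}$ with $i<\ell$ has $v(r)-v(r^{3\ell^2})\le1/\ell$. Put $Y=Y_r$ and $F=\Pi-Y$, so that $\|F\|\le1$.

*The residual is almost orthogonal to local matrices.* Let $Z$ be symmetric with $\|Z\|\le1$ and $\|Z\|_{1\to1}\le r^{2\ell}$. Put $\tau=\langle F,Z\rangle\in[-1,1]$. Clipping the eigenvalues of $Y+\tau Z$ to $[0,1]$ does not increase its distance to $\Pi$. By $(*)$,
$$v(r^{3\ell^2})\le\big(|F-\tau Z|+2/\sqrt\ell\big)^2\le v(r)-\tau^2+12/\sqrt\ell.$$
Hence
$$|\langle F,Z\rangle|\le4\ell^{-1/4}.\tag{2}$$

*Construction of $\Sigma$.* Put $B=\sqrt\alpha\,(Y+\alpha I)^{-1/2}$ and
$$\Sigma_0=(Y+\alpha I)^{-1/2}(\Pi+\alpha I)(Y+\alpha I)^{-1/2}=I+BFB/\alpha.$$
Then $0\preceq\Sigma_0\preceq(2/\alpha)I$. Call a pair $\{a,b\}$ heavy if $|(\Sigma_0-I)_{ab}|>\mu$, allowing $a=b$. Take a maximal family of disjoint heavy pairs, and let $J$ be its union. Let $Z_0$ be the symmetric matrix that has the signs of $\Sigma_0-I$ on these pairs and is zero elsewhere. Both $\|Z_0\|$ and $\|Z_0\|_{1\to1}$ are at most $1$.

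By $(*)$, some $B'\in\mathcal Y_{r^\ell}$ has $\|B-B'\|\le1/(\alpha\sqrt\ell)$. Applying (2) to $B'Z_0B'$ gives
$$\frac{\mu|J|}n\le\frac{\langle F,BZ_0B\rangle}\alpha\le\frac1\alpha\Big(4\ell^{-1/4}+\frac2{\alpha\sqrt\ell}\Big)\le\frac{6\ell^{-1/4}}\alpha\le\alpha^2\mu.$$
So $|J|\le\alpha^2n$. Let $\Sigma$ be the principal submatrix of $\Sigma_0$ on the $N\ge n/2$ indices outside $J$. By maximality it contains no heavy pair.

*Construction of $L$.* Put $L_*=(Y+\alpha I)^{1/2}$ and $L_0=(Y_{r_j}+\alpha I)^{1/2}$. A Lipschitz function is Lipschitz with the same constant on symmetric matrices in the Frobenius norm. Thus (1) gives $|L_*-L_0|\le\alpha/2$.

Apply $(*)$ to $L_0/\sqrt2$ with degree $\ell_*$. This gives a symmetric $L_1$ with $\|L_1-L_0\|\le\alpha$ and $\|L_1\|_{1\to1}\le b:=2r_j^{\ell_*}$. Erase the entries of $L_1$ of magnitude at most $\alpha^2/b$. This moves each row by at most $\alpha$, and leaves at most $b^2/\alpha^2\le R$ entries in each row and column. Then erase the columns in $J$, and call the result $L_2$. We have $\|L_2\|\le b$ and
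$$|L_2-L_*|\le\tfrac52\alpha+|L_*P_J|\le4\alpha,\qquad\text{so}\qquad|(L_2-L_*)\Sigma_0^{1/2}|\le6\sqrt\alpha.$$
Since $L_*\Sigma_0L_*=\Pi+\alpha I$, it follows that
$$|L_2\Sigma_0^{1/2}|\ge\sqrt\rho-6\sqrt\alpha\ge\sqrt\rho/2,\qquad|(I-\Pi)L_2\Sigma_0^{1/2}|\le7\sqrt\alpha.$$
Let $L$ consist of the columns of $L_2$ outside $J$, scaled so that $\operatorname{tr}\Gamma=1$. The scaling factor is at most $2/\sqrt\rho$, so $\|L\|\le R$. Finally, $\operatorname{tr}((I-\Pi)\Gamma)\le49\alpha/(\rho/4)$. ∎

### 3.2 The conditioning functional

Fix an $(R,\mu)$-model, with $\mu$ smaller than the reciprocal of a suitable $O_R(1)$. It is also a model for any larger value of $R$.

For $|S|\le2R$, let $G_S$ equal the inverse of $\Sigma|_{S\times S}$ on $S\times S$ and zero elsewhere. The inverse exists because $2R\mu<1$. Put
$$C_S=I-\Sigma G_S,\qquad\Sigma_S=C_S\Sigma=C_S\Sigma C_S^\top.$$
Let $\gamma\sim N(0,\Sigma/N)$. Then $C_S\gamma$ has the law of $\gamma$ conditioned to vanish on $S$, and its covariance is $\Sigma_S/N$.

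We consider polynomial maps $h(y,t)=\sum_St_Sh_S(y)$, where $y\in\mathbb R^N$ and $t\in\{0,1\}^N$. We write $u=1-t$, and let $\|h\|_\infty$ be the supremum of $\|h\|$ over $\|y\|\le1$ and all $t$. Define
$$\tilde h=\sum_Sh_S(C_S\gamma),\qquad\bar h(t)=\sum_St_S\,\mathbb E\,h_S(C_S\gamma),\qquad\Phi(h)=\bar h(\mathbf 1)=\mathbb E\,\tilde h.$$

The next lemma is the heart of the paper. All target spaces are finite-dimensional.

**Lemma 3.3.** *Let $g,h$ have degree at most $R$, with $\|g\|_\infty,\|h\|_\infty\le1$.*

1. *For values in any normed space, $\|\bar h\|_\infty=O_R(1)$.*
2. *For values in $\ell_2$, $\Phi\langle g,h\rangle=\mathbb E\langle\tilde g,\tilde h\rangle+O_R(\mu)$. In particular, $\Phi(\|h\|^2)\ge-O_R(\mu)$.*
3. *For $g$ with values in $\ell_\infty$ and $h$ with values in $\ell_1$, $\Phi\langle g,h\rangle=\Phi\langle\bar g,h\rangle+O_R(\mu)$. In particular, for scalar values, $\Phi(gh)=\Phi(g)\Phi(h)+O_R(\mu)$.*
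4. *For values in $\ell_2$ and every $b\in[N]$, $\mathbb E\|\widetilde{u_bh}\|^2=O_R(1/N)$.*

The proof requires control of matrices such as $G_S$, which depend on the monomial $S$. Give a family $(h_S)_{|S|\le R}$ in a normed space the norm $\max_{t\in[0,1]^N}\|\sum_St_Sh_S\|$. By convexity, the maximum is attained at a Boolean $t$. Call a scalar function $\phi(S)$ a *contraction* if $(h_S)\mapsto(\phi(S)h_S)$ never increases this norm, for any normed space. Products of contractions are contractions, and every contraction has $|\phi|\le1$.

For $\xi\in[-1,1]^N$, the function $\langle\xi,1_S\rangle/4R^2$ is a contraction. To see this when $\xi\ge0$, apply Markov's inequality at $\lambda=0$ to $\sum_S(t\circ(1-\lambda\xi))_Sh_S$. A general $\xi$ is a difference of two such vectors.

Vectors in $\ell_1$ or $\ell_2$ satisfy $(\sum_a\|w_a\|^2)^{1/2}\le\sqrt2\max_\pm\|\sum_a\pm w_a\|$, by the inequalities of Minkowski and Khintchine. Hence a family of norm at most $1$ in either space satisfies
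$$\sum_a\Big\|\sum_{S\ni a}h_S\Big\|^2=O_R(1).\tag{3}$$

A *kernel* is a matrix-valued function $K(S,T)$ of two sets of size at most $R$. We always write $U=S\cup T$. Let $[K]$ be the infimum of those $\kappa$ for which there is a finitely supported random triple $(\phi,\psi,W)$, with $\phi,\psi$ contractions, such that
$$K(S,T)=\mathbb E[\phi(S)\psi(T)W],\qquad\mathbb E\|Wy\|^2\le\kappa^2\|y\|^2,\qquad\mathbb E\|W^\top y\|^2\le\kappa^2\|y\|^2$$
for all $S,T,y$. This quantity is finite, since the indicator of a single set is a multiple of a contraction. Mixing representations shows that it is subadditive. Multiplying independent representations shows that it is submultiplicative. A constant kernel has $[K]\le\|K\|$. Call $K$ *tame* if $[K]=O_R(1)$.

**Lemma 3.4.** *The kernels $P_S,P_T,P_U,G_S,G_T,G_U$ are tame. Hence so are their sums and products with $\Sigma$ and with one another, of bounded length.*

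*Proof.* For uniformly random signs $\xi$, we have $P_S=\mathbb E[\langle\xi,1_S\rangle\operatorname{diag}(\xi)]$. So $P_S$, $P_T$ and $P_U=P_S+P_T-P_SP_T$ are tame. For fixed signs $\xi$ and independent random signs $\xi'$, we also have
$$\langle\xi,1_U\rangle=\langle\xi,1_S\rangle+\langle\xi,1_T\rangle-\mathbb E_{\xi'}\langle\xi\circ\xi',1_S\rangle\langle\xi',1_T\rangle.$$
Thus $\langle\xi,1_U\rangle$ is $O_R(1)$ times an average of products $\phi(S)\psi(T)$.

Put $Z=-P_UMP_U$ and $p=2R$. We claim that $[Z^p]=O_R(\mu)$. The matrix $Z^p$ is a sum over walks $(a_0,\dots,a_p)$ in $U$. Each walk repeats a vertex, since $|U|\le p$. The matrix $(1[a_i=a_j])_{i,j}$ is therefore singular, and expanding its determinant gives
$$1=-\sum_{\pi\ne\mathrm{id}}\operatorname{sgn}(\pi)\prod_l1[a_l=a_{\pi(l)}].$$

Insert this identity into the sum and fix $\pi$. The product forces $a_i=a_j$ for some $i<j$ depending only on $\pi$. With independent random sign vectors $\omega^l,\xi^l$, write
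$$1[a_l=a_{\pi(l)}]=\mathbb E\,\omega^l_{a_l}\omega^l_{a_{\pi(l)}},\qquad1[a_l\in U]=\mathbb E\,\langle\xi^l,1_U\rangle\xi^l_{a_l}.$$
Up to sign, the term of $\pi$ becomes $\mathbb E[\prod_l\langle\xi^l,1_U\rangle\cdot W]$, where
$$W=D_0M\cdots MD_i\cdot\operatorname{Diag}(MD_{i+1}\cdots D_{j-1}M)\cdot D_jM\cdots MD_p.$$
Here $\operatorname{Diag}$ keeps the diagonal part. The $D_l$ are independent, uniformly random diagonal sign matrices, because $D_l$ contains the factor $\operatorname{diag}(\xi^l)$.

An entry of the middle factor has second moment equal to a sum, over walks, of products of squared entries of $M$. Bound one edge by $\mu^2$ and sum the others using $\sum_bM_{ab}^2\le R^2$. This gives $O_R(\mu^2)$. The middle factor is independent of the outer factors, which have norm $O_R(1)$. So $\mathbb E\|Wy\|^2=O_R(\mu^2)\|y\|^2$, and likewise for $W^\top$. This proves the claim.

Now $G_U=P_U+ZG_U$, so $G_U=\sum_{i<p}Z^iP_U+Z^pG_U$. Since $[Z^p]\le1/2$ and $[G_U]$ is finite, $G_U$ is tame. Setting $T$ or $S$ to be empty handles $G_S$ and $G_T$. ∎

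We also need two identities:
$$\Sigma_S-\Sigma_U=\Sigma_S\cdot P_T\cdot G_U\Sigma_S,\tag{4}$$
$$\Sigma_U-C_S\Sigma C_T^\top=\Sigma_SG_U(I-P_S)\cdot P_TMP_S\cdot G_S\Sigma_T.\tag{5}$$

To prove them, put $V=\Sigma^{1/2}$. The matrix $E_S=I-VG_SV$ is the orthogonal projection onto $\{Ve_a:a\in S\}^\perp$, and $\Sigma_S=VE_SV$. As $E_U\preceq E_S$, we get
$$\Sigma_S-\Sigma_U=VE_S(I-E_U)E_SV=\Sigma_SG_U\Sigma_S.$$
The rows and columns of $\Sigma_S$ in $S$ vanish, which gives (4). For the same reason, this matrix also equals $\Sigma_SG_U(I-P_S)P_T\Sigma_S$.

Since $\Sigma_UC_T^\top=\Sigma_U$, the left side of (5) is $-(\Sigma_S-\Sigma_U)C_T^\top$. Since $P_T\Sigma_T=0$, we have $P_T\Sigma_SC_T^\top=-P_T\Sigma G_S\Sigma_T$. Finally, $(I-P_S)P_T\Sigma P_S=(I-P_S)P_TMP_S$. Together these give (5).

*Proof of Lemma 3.3.* By Section 2.2, we may assume that $g=\sum_S t_Sg_S$ and $h=\sum_T t_Th_T$ are homogeneous in $y$. We regard $(g_S)$ and $(h_T)$ as families of multilinear forms of norm $O_R(1)$.

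By Wick's formula, each expectation in items 1–3 is a sum over $O_R(1)$ perfect matchings of the arguments of these forms. Each matched pair of arguments is contracted against $K(S,T)/N$ for a tame kernel $K$, as follows.

| Quantity | pair inside $g$ | pair inside $h$ | pair joining $g$ to $h$ |
|---|---|---|---|
| $\Phi\langle g,h\rangle$ | $\Sigma_U$ | $\Sigma_U$ | $\Sigma_U$ |
| $\mathbb E\langle\tilde g,\tilde h\rangle$ | $\Sigma_S$ | $\Sigma_T$ | $C_S\Sigma C_T^\top$ |
| $\Phi\langle\bar g,h\rangle$ | $\Sigma_S$ | $\Sigma_U$ | $0$ |

Any pair with a tame kernel can be eliminated. If $v$ is uniform in $\{\pm N^{-1/2}\}^N$, then
$$K/N=\mathbb E[\phi(S)\psi(T)(Wv)v^\top].$$
So we may multiply the families by $\phi$ and $\psi$, and insert $Wv$ and $v$ as the two arguments. This multiplies the product of the norms by at most $\|Wv\|$, which has mean $O_R(1)$. We use independent randomness for different pairs. Eliminating all pairs proves item 1.

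For items 2 and 3, change the kernels one pair at a time. In each resulting term, one pair carries a difference of kernels, and we eliminate all other pairs. Three cases remain. In them, $K_1,K_2$ are tame kernels represented independently by $W_1,W_2$, and their contractions are absorbed into the families. Note that $\mathbb E\|W_i\|_F^2=O_R(N)$.

*Case A: a pair joining $g$ to $h$ in item 2.* By (5), its kernel is $K_1P_TMP_SK_2$. The term is the expectation of
$$\frac1N\sum_{a,b}M_{ba}\Big\langle\sum_{S\ni a}g_S(W_1e_b),\ \sum_{T\ni b}h_T(W_2^\top e_a)\Big\rangle.$$
By Cauchy–Schwarz and (3), this is $O_R(\mu/N)\|W_1\|_F\|W_2\|_F$, which has mean $O_R(\mu)$.

*Case B: a pair inside $g$, in either item.* By (4), its kernel is $K_1P_TK_2$. The term is the expectation of
$$\frac1N\sum_b\Big\langle\sum_Sg_S(W_1e_b,W_2^\top e_b),\ \sum_{T\ni b}h_T\Big\rangle.$$
By (3), this is $O_R(1/N)\big(\sum_b\|W_1e_b\|^2\|W_2^\top e_b\|^2\big)^{1/2}$. Its mean is $O_R(N^{-1/2})$. A pair inside $h$ in item 2 is symmetric.

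*Case C: a pair joining $g$ to $h$ in item 3.* Represent its kernel by $W$. After summing over $S$ and $T$, we have linear maps $g'$ into $\ell_\infty$ and $h'$ into $\ell_1$, of norm $O_R(1)$. Each coordinate $g'_j$ satisfies $\sum_ag_j'(e_a)^2=O_R(1)$. By Cauchy–Schwarz and Khintchine's inequality,
$$\frac1N\Big|\sum_{j,a}g'_j(e_a)h'_j(W^\top e_a)\Big|\le O_R(1/N)\sum_j\Big(\sum_ah'_j(W^\top e_a)^2\Big)^{1/2}\le O_R(1/N)\|W\|_F.$$
The mean is again $O_R(N^{-1/2})$.

Since $N^{-1/2}\le\mu$, the first claims of items 2 and 3 follow. For scalar values, applying item 3 twice replaces $\Phi(gh)$ by $\Phi(\bar g\bar h)=\Phi(g)\Phi(h)$.

For item 4, take $T=\{b\}$. Then $\widetilde{u_bh}=\sum_S\big(h_S(C_S\gamma)-h_S(C_U\gamma)\big)$. Change the arguments one at a time. As $\gamma$ lies in the range of $\Sigma$, (4) gives
$$(C_S-C_U)\gamma=\Sigma_S\,e_be_b^\top\,G_UC_S\gamma.$$
After representing all kernels, the changed argument is $\langle W_2^\top e_b,\gamma\rangle W_1e_b$, and each other argument has the form $W\gamma$. For fixed $\gamma$, a term with $i$ arguments therefore has norm at most
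$$O_R(1)\,\|\gamma\|^{i-1}\,\mathbb E_{W_2}|\langle W_2^\top e_b,\gamma\rangle|.$$
The Gaussian $\langle W_2^\top e_b,\gamma\rangle$ has variance at most $R\|W_2^\top e_b\|^2/N$, and the relevant moments of $\|\gamma\|$ are $O_R(1)$. Cauchy–Schwarz finishes the proof. ∎

### 3.3 The functional respects axioms of bounded cancellation

We first treat axioms that involve only the support. In the next two lemmas, $m\ge R$ is an integer, and $\mu$ is smaller than the reciprocal of a suitable $O_m(1)$.

**Lemma 3.5.** *Let $h=(h_j)$ have degree at most $R$ and values in $\ell_2$, with $\|h\|_\infty\le1$. Let $p_j=\sum_Tc_{jT}u_T$ have degree at most $R$, with $\sum_T|c_{jT}|\le R$. Suppose that $p_j(u)\ge0$ whenever $\operatorname{wt}(u)\le m$. Then*
$$\Phi\Big(\sum_jp_jh_j^2\Big)\ge-O_R(1/m)-O_m(\mu).$$

*Proof.* Put $w_{jb}=\sum_{T\ni b}|c_{jT}|$, so that $\sum_bw_{jb}\le R^2$. Let $J_j$ contain the $m$ indices $b$ with the largest $w_{jb}$. Outside $J_j$ we have $w_{jb}\le R^2/m$. Now
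$$p_j+\sum_{b\notin J_j}w_{jb}u_b=\sum_{T\subseteq J_j}c_{jT}u_T+\sum_{T\not\subseteq J_j}\Big(c_{jT}u_T+|c_{jT}|\sum_{b\in T\setminus J_j}u_b\Big).$$
The first sum on the right is $p_j$ evaluated at a point of weight at most $m$, so it is nonnegative. Each bracket is nonnegative too. All of these depend on at most $m$ Boolean variables, so each is the square of a polynomial of degree at most $m$. Their total is at most $R+R^2$.

Let $H=(\sqrt{w_{jb}}\,u_bh_j)_{j,\,b\notin J_j}$. Lemma 3.3(2), with $2m$ in place of $R$, gives
$$\Phi\Big(\sum_jp_jh_j^2\Big)+\Phi(\|H\|^2)\ge-O_m(\mu).$$
Since $\|H\|_\infty\le R$, items 2 and 4 of that lemma give
$$\Phi(\|H\|^2)\le\frac{R^2}m\sum_b\mathbb E\|\widetilde{u_bh}\|^2+O_R(\mu)=O_R(1/m)+O_R(\mu).\qquad∎$$

The next lemma reduces general axioms to this case.

**Lemma 3.6.** *Let $q=\sum_{\nu,T}c_{\nu T}\,y^\nu u_T$ have degree at most $R$ and be homogeneous of even degree $d\ge2$ in $y$. Suppose that*

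1. *$\sum_{\nu,T}|c_{\nu T}|\,y^\nu\le R\|y\|^d$ for all $y\ge0$;*
2. *$q\ge0$ whenever $\operatorname{wt}(u)\le m+2N/m$.*

*Then there is a polynomial $p(u)$ of degree at most $R$, whose coefficients have absolute sum $O_R(1)$, such that $p\ge0$ when $\operatorname{wt}(u)\le m$ and*
$$\|\bar q-p\|_\infty\le O_R(1/m)+O_m(\mu).$$

*Proof.* Taking $y=N^{-1/2}\mathbf 1$ in hypothesis 1 gives $\sum|c_{\nu T}|\le RN^{d/2}$.

Call $\nu$ *special* if all its entries are even and one of them is at least $4$. Let $y$ have independent entries in $\{0,1\}$ with mean $1/N$. Then $\mathbb E\|y\|^d=O_R(1)$, while $\mathbb Ey^\nu\ge N^{1-d/2}$ for special $\nu$. Hence
$$\sum_{\nu\text{ special},\,T}|c_{\nu T}|=O_R(N^{d/2-1}).\tag{6}$$

Let $p_0$ be the polynomial $\bar q$ computed with $I$ in place of $\Sigma$. Expanding $u_T$ in the variables $t$ gives
$$p_0=\sum_{\nu,T}c_{\nu T}\,\mathbb E[\gamma_0^\nu]\,u_{T\setminus\operatorname{supp}\nu},\qquad\gamma_0\sim N(0,I/N).$$
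Its coefficients have absolute sum $O_R(1)$. The entries of $\Sigma_S$ differ from those of $I-P_S$ by $O_R(\mu)$. By Wick's formula, the corresponding moments of degree $d$ differ by $O_R(\mu N^{-d/2})$. So $\|\bar q-p_0\|_\infty=O_R(\mu)$.

Now fix $u$ of weight at most $m$. Draw the entries of $y$ independently, equal to $0$ with probability $1-1/m$ and uniform in $\{\pm\sqrt{m/N}\}$ otherwise. Let $u'$ indicate $\operatorname{supp}u\cup\operatorname{supp}y$. Then
$$\mathbb E[y^\nu u'_T]=\mathbb E[y^\nu]\prod_{b\in T\setminus\operatorname{supp}\nu}\Big(u_b+\frac{1-u_b}m\Big).$$
Compare this with the corresponding term of $p_0(u)$.

- If $\nu$ has an odd entry, both vanish.
- If all entries of $\nu$ are $0$ or $2$, they differ by $O_R(N^{-d/2}/m)$.
- If $\nu$ is special, both are $O_m(N^{-d/2})$.

Using (6), we obtain $|p_0(u)-\mathbb E\,q(y,u')|\le O_R(1/m)+O_m(1/N)$.

By Chebyshev's inequality, $\operatorname{wt}(u')\le m+2N/m$ except with probability $m/N$. Also, $|q(y,u')|=O_m(1)$ always, since $\|y\|^2\le m$. Hypothesis 2 now gives $p_0(u)\ge-O_R(1/m)-O_m(1/N)$. Add a constant of this size to $p_0$ to obtain $p$. ∎

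### 3.4 Proof of Theorem 3

We transfer $\Phi$ to $\mathcal V$ by the substitution
$$x=L(u\circ y),\qquad s_i=1-\prod_{b:\,L_{ib}\ne0}t_b.\tag{7}$$
This always produces a point of $\mathcal V$, with $\|x\|\le R\|y\|$ and $\operatorname{wt}(s)\le R\operatorname{wt}(u)$. For a polynomial $F$ on $\mathcal V$, let $\Psi(F)$ be $\Phi$ applied to the substituted polynomial. Since $C_S\gamma$ vanishes on $S$,
$$\Psi(1)=1,\qquad\Psi(s_i)=0,\qquad\Psi(x^\top Qx)=\operatorname{tr}(Q\Gamma).\tag{8}$$

Suppose that $F$ has degree $O_R(1)$ and is $O_R(1)$ on the points of $\mathcal V$ with $\|x\|\le1$. After substitution, it has degree $O_R(1)$ and $\|\cdot\|_\infty$-norm $O_R(1)$. The lemmas above therefore apply to it, with $R$ replaced by $O_R(1)$.

*Proof of Theorem 3.* Put $\alpha=\rho\varepsilon^2/400$ and $r_0=\lceil d\beta n/(k\alpha)\rceil$. Suppose that the conclusion fails with a sufficiently large constant. Then Lemma 3.2 supplies an $(R,\mu)$-model with $R\ge r_0$, where the function $\mu=\mu(R)$ is chosen below. The form to be certified is $f=x^\top Qx$ with $Q=I-\Pi-\varepsilon^2I$, and
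$$\operatorname{tr}(Q\Gamma)\le-\varepsilon^2/2<-1/R.\tag{9}$$

We may assume that $d$ is even. Average the certificate over $\pm x$ and apply Lemma 2.2 to the $h_j$. Pad the monomials of each $q_j$ with powers of $\|x\|^2$, which does not increase $q_j^\sharp$ on the unit sphere. We obtain
$$\|x\|^{3d-2}f(x)=\sum_jq_jh_j^2\tag{10}$$
on $\mathcal V_k$, with all $q_j$ and $h_j$ homogeneous of degree $d$ in $x$. Since $q_j\ge1$ and $f\le1$, we have $\sum_jh_j^2\le1$ on $\mathcal V_k$.

For fixed $x$ in the unit ball, apply Lemma 2.1 to three functions of $s$: the difference of the two sides of (10), the vector $h=(h_j)$, and $q_j^\sharp$. The first two are evaluated at $(s\circ x,s)$, and the third at $(s\circ|x|,s)$. The lemma applies because $k\ge n/R\ge\mu^{-2}/R$. It shows that (10) holds on all of $\mathcal V$, and that on $\mathcal V$
$$\|h(x,s)\|=O_R(\|x\|^d),\qquad q_j^\sharp(|x|,s)=O_R(\|x\|^d).$$

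Apply $\Psi$ to (10). By (8), and by repeated use of the scalar case of Lemma 3.3(3), the left side gives $\operatorname{tr}(Q\Gamma)+O_R(\mu)$.

For the right side, substitute (7). The map $(q_j)_j$ is $O_R(1)$ in $\ell_\infty$, and $(h_j^2)_j$ is $O_R(1)$ in $\ell_1$. By Lemma 3.3(3), the right side gives $\Phi(\sum_j\bar q_jh_j^2)+O_R(\mu)$.

We check that each substituted $q_j$ satisfies the hypotheses of Lemma 3.6, with $R$ replaced by $O_R(1)$. The matrix $(|L_{ib}|)$ has norm at most $R^2$, and the coefficients of each $s_i$ in the variables $u$ have absolute sum at most $2^R$. This gives hypothesis 1. Hypothesis 2 holds if $R(m+2N/m)\le k$, and for this it suffices that $m\ge4R^2$ and $n\ge2R^2m$.

Lemma 3.6 and Lemma 3.3(1) now let us replace each $\bar q_j$ by the corresponding $p_j$, with total error $O_R(1/m)+O_m(\mu)$. Lemma 3.5 then yields
$$\operatorname{tr}(Q\Gamma)\ge-O_R(1/m)-O_m(\mu).$$

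Choose $m=O_R(1)$ large enough for the requirements above and so that the first error is below $1/2R$. Then choose $\mu(R)$ small enough for all the lemmas, for $n\ge\mu^{-2}\ge2R^2m$, and so that the second error is below $1/2R$. These choices depend only on $R$, and $1/\mu(R)=O_R(1)$, as Lemma 3.2 requires. This contradicts (9). ∎

## 4 Bounded Distortion Cannot Be Certified

This section proves the formal version of Theorem 2.

**Theorem 4.** *Let $X\subseteq\mathbb R^n$ have dimension at least $\rho n$, and let $\Delta\ge1$. Suppose that there are polynomials $h_j(z,z')$ of degree at most $d$ such that*
$$\frac{\Delta^2}n-\|z\circ z'\|^2=\sum_jh_j(z,z')^2$$
*whenever $z\circ z'\in X$ and $\|z\|^2+\|z'\|^2=2$. Then*
$$\log^*n\le\log^*d+O(\rho^{-3}\Delta^6).$$

*Proof.* We may assume that $d\ge2$ is even. Put $\theta=1/(4\Delta)$, $\alpha=\rho\theta^2/196$ and $r_0=\lceil d/\alpha\rceil$. If the conclusion fails, Lemma 3.2 supplies an $(R,\mu)$-model with $R\ge r_0$ and $\operatorname{tr}((I-\Pi)\Gamma)\le\theta^2$. We take $\mu(R)$ to be the reciprocal of a sufficiently large $O_R(1)$, and define $\Psi$ by (7).

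Write $w=(\|z\|^2+\|z'\|^2)/2$. By Lemma 2.2, the polynomial
$$w^{d-2}\big(\Delta^2w^2-n\|z\circ z'\|^2\big)$$
agrees on the cone $\{z\circ z'\in X\}$ with a sum of squares of forms of degree $d$.

For $(x,s)\in\mathcal V$, put $\lambda_i=\theta^{-1/2}$ if $s_i=1$ and $\lambda_i=\theta^{1/2}$ otherwise. Both $\lambda_i$ and $1/\lambda_i$ are affine functions of $s_i$. Substitute
$$z_i=n^{-1/4}\lambda_i,\qquad z_i'=n^{1/4}(\Pi x)_i/\lambda_i.$$
Then $z\circ z'=\Pi x\in X$. Since $(1-s)\circ x=0$, we have $w=\sqrt n\,W$, where
$$2W=\theta+(\theta^{-1}-\theta)\frac{\operatorname{wt}(s)}n+\theta\,\|s\circ\Pi x\|^2+\theta^{-1}\|(1-s)\circ(I-\Pi)x\|^2.$$
Dividing by $n^{d/2}$ gives an identity
$$W^{d-2}\big(\Delta^2W^2-\|\Pi x\|^2\big)=\|h(x,s)\|^2\qquad\text{on }\mathcal V,\tag{11}$$
for a polynomial map $h$ of degree at most $2d$. When $\|x\|\le1$ we have $0\le W\le1/\theta$, and so $\|h\|=O_R(1)$. By Lemma 3.3(2), applying $\Psi$ to the right side of (11) gives at least $-O_R(\mu)$.

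The two squared norms in the formula for $W$ are sums of squares. So are their differences from $\|\Pi x\|^2$ and $\|(I-\Pi)x\|^2$, respectively. By (8) and Lemma 3.3(2), their $\Psi$-values lie in $[0,1]$ and $[0,\theta^2]$, up to $O_R(\mu)$. Since $\Psi(\operatorname{wt}(s))=0$, it follows that $\theta/4\le\Psi(W)\le2\theta$.

By Lemma 3.3(3), applying $\Psi$ to the left side of (11) gives
$$\Psi(W)^{d-2}\big(\Delta^2\Psi(W)^2-\operatorname{tr}(\Pi\Gamma)\big)+O_R(\mu)\le-\tfrac12(\theta/4)^{d-2}+O_R(\mu).$$
Here we used $\Delta^2\Psi(W)^2\le1/4$ and $\operatorname{tr}(\Pi\Gamma)\ge15/16$. As $(4/\theta)^d=O_R(1)$, this is a contradiction for our choice of $\mu$. ∎
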